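# A Gauge without Gribov Horizon in Cubic Superstring Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gauge orbits of cubic open superstring field theory in the universal sector, including GSO− fields and without level truncation. We construct a linear gauge that can be reached from every Fock space configuration, of any level and any size, and from a much larger class of wedge states with insertions. Once the reducibility of the symmetry is removed, the gauge transformation is unique, and we prove that the series defining it converges. Schnabl gauge misses some orbits in the same space. As an application, we show that the regular solutions in this space form two orbits, the perturbative vacuum and the tachyon vacuum.

## 1 Introduction

Sen's conjecture [1] identifies the depth of the tachyon potential on a non-BPS D-brane with the brane tension. In cubic superstring field theory [2] it was tested by level truncation [3,4] and verified on an analytic solution by Erler [5]. A calculation of the potential requires a gauge, and a gauge may miss some orbits. Ellwood and Taylor [6] found numerically that the bosonic Siegel gauge is valid only in a small region of field space.

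Aref'eva, Belov, Koshelev and Medvedev [7] found a better situation for the superstring. They considered a restricted action at level (2,6), which has ten fields and one gauge parameter. They showed that the surface $3v_2-3v_4+2v_5=0$ meets every orbit at least once. Later studies of gauge conditions [8–10] treat the linearized symmetry or numerical potentials, and studies of orbits in the $KBc$ algebra [11–13] concern solutions in that subalgebra. We know of no gauge that has been proved reachable from arbitrary off-shell fields beyond level 2.

Here we construct one. It works for all levels and all universal gauge parameters of both GSO sectors, with the exact star product and no restriction on the $\phi$-charge. The main step is to show that the universal Fock space is generated from a small ghost subspace by contractible BRST pairs. The contraction extends to a derivation of the star product, so the equation for the gauge transformation becomes linear. The remaining ghost problem is solved in closed form.

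The use of a derivation is borrowed from the Fock–Schwinger gauge. Splitting off contractible pairs is a standard homological device; for its use in string field theory see [14]. The language of wedge states with insertions is that of Schnabl [15] and Okawa [16].

Section 2 defines the space of string fields. Section 3 computes finite gauge transformations, and Section 4 introduces the gauge. Section 5 analyzes the orbits. Appendix A proves convergence, and Appendix B proves that the expressions we use are determined by the states they represent.

## 2 General

### 2.1 Action

We work on a non-BPS D-brane in flat space. The two GSO sectors are combined with internal Chan–Paton factors as in [17], so that ghost number governs all signs. The action and the gauge transformations are

$$S=\tfrac12\langle\!\langle\Psi Q\Psi\rangle\!\rangle+\tfrac13\langle\!\langle\Psi^3\rangle\!\rangle,\qquad \Psi^U=U^{-1}(Q+\Psi)U. \tag{2.1}$$

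The bracket contains $Y_{-2}$. The energy is $-S$, and the brane tension is $1/2\pi^2$.

We use the wedge states $\Omega^\alpha=e^{-\alpha K}$ and the relations

$$\{B,c\}=1,\quad B^2=c^2=[K,B]=0,\quad QB=K,\quad Qc=cKc-\gamma^2 .$$

A local operator $O$ in the sliver frame obeys

$$[K,O]=\partial O,\qquad [B,O\}=b_{-1}O, \tag{2.2}$$

and defines the Fock state $|O\rangle=\Omega^{1/2}O\,\Omega^{1/2}$.

### 2.2 Decomposition of the Fock Space

Let $V$ be the universal space at picture zero. It has a basis of ordered monomials in the matter currents $T,G$, the ghosts $b,c,\beta,\gamma$, and their derivatives. It contains all fields used in [7].

Define the *degree* as conformal weight plus ghost number. It is $0$ for $c$ and at least $\frac12$ for the other generators, so each degree is finite dimensional. Both $Q$ and $\partial$ raise it by one, and $b_{-1}$ preserves it.

Write $V=E\oplus F$. Here $E$ consists of the polynomials in $c,\gamma$ and their derivatives that are even in $\gamma$, and $F$ is spanned by the other monomials. The space $E$ is closed under $Q$ and under multiplication. Both $E$ and $F$ are stable under $\partial$, $b_{-1}$ and $c_1$.

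First, $Q$ has no cohomology on $\bar V=V/E$. In the GSO− sector this follows from $\{Q,b_0\}=L_0\in\mathbb Z+\frac12$. In the GSO+ sector, filter by the number of factors $T,G$. The operator $Q$ raises this number by at most one, and the raising part is

$$\sum_{n\ge2}L^{\rm m}_{-n}c_n+\sum_{r\ge3/2}G^{\rm m}_{-r}\gamma_r .$$

This is the Koszul differential that replaces $b$ by $T$ and $\beta$ by $G$. Its GSO+ cohomology is $E$, so it is acyclic on $\bar V$. The top component of any $Q$-cocycle in $\bar V$ can therefore be removed, and induction on the filtration proves the claim.

Next, $b_{-1}$ is acyclic on $\bar V$, because $\{b_{-1},c_1\}=1$. The map $\partial$ is injective on $\bar V\cong F$, since it annihilates only constants. Hence $C=\bar V/\partial\bar V$ is acyclic for both $Q$ and $b_{-1}$, which anticommute on it. Put $W=C/b_{-1}C$. The exact sequence

$$0\to W\xrightarrow{\;b_{-1}\;}C\to W\to0$$

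identifies the $Q$-cohomology of $W$ in each degree with that one degree lower. Degrees are nonnegative, so this cohomology vanishes.

Choose a homogeneous basis of $W$ consisting of pairs $\bar e_i,Q\bar e_i$, and lift $\bar e_i$ to $e_i\in F$. We obtain

$$V=E\oplus\operatorname{span}\{\partial^j w,\ \partial^j b_{-1}w\;:\;j\ge0,\ w=e_i\ \text{or}\ Qe_i\}, \tag{2.3}$$

where the listed vectors are independent modulo $E$. For example, $c\gamma$ is one of the $e_i$, and the tachyon operator is $\gamma=b_{-1}(c\gamma)$. Any choice of the $e_i$ will do.

### 2.3 Space of String Fields

A *word* is a product

$$\Omega^{\alpha_0}o_1\Omega^{\alpha_1}\cdots o_m\Omega^{\alpha_m},\qquad \alpha_j\ge0 .$$

Each letter $o_j$ is $K$, $B$, an operator in $E$, or one of the *Fock letters* $|e_i\rangle,|Qe_i\rangle$. We integrate a word over its widths with a complex measure $\mu$ such that

$$\|\mu\|=\int e^{\delta\ell}|d\mu|<\infty,\qquad \ell=\sum\alpha_j,$$

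for some $\delta>0$. Finite sums of such integrals are called *finite* fields. They are closed under $Q$ and the star product. By (2.2) and (2.3) they include the whole universal Fock space.

Let $\mathcal A_n$ be the space of finite fields with $n$ Fock letters. These letters cut a word into $n+1$ *segments*. Equality is decided segment by segment: expand in powers of $K$ and reduce to the basis $K^jO$, $K^jOB$ with $O\in E$. The expansion loses nothing, because the measures are determined by their moments.

Let $\mathcal A$ be the algebra of series $\Phi=\sum_n\Phi_n$ with $\Phi_n\in\mathcal A_n$, multiplied term by term. The projection $\pi:\mathcal A\to\mathcal A_0$ is a homomorphism that commutes with $Q$.

We call a series *tame* if:

* it uses finitely many different letters;
* the number of letters per segment is bounded;
* $\|\Phi_n\|\le Cn^{-\epsilon n}$ for some $\epsilon,\delta>0$, where the norm is summed over words.

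Tame series are closed under products and under $Q$. Appendix A shows that their overlaps with all Fock states converge absolutely. Appendix B shows that a tame series with vanishing overlaps is zero. Conditions on tame series are therefore conditions on actual states.

## 3 Calculation of Gauge Transformations

### 3.1 Fock Letters

Define an odd derivation $h$ by

$$h|Qe_i\rangle=|e_i\rangle,\qquad h|e_i\rangle=0,\qquad h\mathcal A_0=0 .$$

It is well defined, since no relation in $\mathcal A$ involves the labels of the Fock letters. Checking on letters gives

$$h^2=0,\qquad \{Q,h\}=N,$$

where $N=n$ on $\mathcal A_n$. If $hU=0$, then

$$h\Psi^U=U^{-1}\big(NU+(h\Psi)U\big). \tag{3.1}$$

### 3.2 Ghost Part

In an expression such as $\lambda(x,y)\,cB$, the variables $x$ and $y$ stand for $K$ placed to the left and to the right. Every element of $\mathcal A_0$ of ghost number zero has a unique form

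$$U=u_-(K)+\lambda(x,y)\,cB .$$

Put $u_+=u_-+\lambda(K,K)$. Then $UB=u_-B$ and $BU=u_+B$, so the maps $\chi_\pm(U)=u_\pm$ are homomorphisms. The element $U$ is invertible exactly when $u_\pm$ are, and then

$$U^{-1}=\frac1{u_-}-\frac{\lambda(x,y)}{u_-(x)u_+(y)}\,cB. \tag{3.2}$$

We also need the odd derivation $\mathcal B=\frac12(\mathcal B_0-\mathcal B_0^\star)$ [18], which obeys $\mathcal BK=B$, $\mathcal BB=0$ and $\mathcal BO=b_0O$. The derivation $\mathcal L=\{Q,\mathcal B\}$ measures weight, with $K$ and $B$ of weight one.

To $\Psi\in\mathcal A_0$ of ghost number one we attach three functions. The first two are defined by

$$B\Psi B=a(K)B,\quad M=K+a,\qquad \tau(K)=(\chi_+-\chi_-)(\mathcal B\Psi).$$

The terms of $\Psi$ that contain $\gamma$ can be written uniquely as $\sum_jr_j(x,y)(\partial^j\gamma)^2B$, and the third function is $r=r_0$. For general $\Psi\in\mathcal A$ we use the functions of $\pi\Psi$. For example, $\Psi=f_1(K)cf_2(K)$ has $a=f_1f_2$, $\tau=-a'$ and $r=0$.

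Their transformation laws follow from

$$U\Psi^U=QU+\Psi U. \tag{3.3}$$

Applying $Q$ to $UB=u_-B$ gives

$$B(QU)B=(u_--u_+)KB. \tag{3.4}$$

Multiplying (3.3) by $B$ on both sides then gives

$$u_+M^U=u_-M. \tag{3.5}$$

Next, $\mathcal BU=\nu(K)B$ for some $\nu$, by ghost number. Applying $\mathcal B$ to (3.3) gives

$$\nu B\Psi^U+U\mathcal B\Psi^U=\mathcal LU-\nu K+(\mathcal B\Psi)U-\Psi\nu B .$$

Taking $\chi_\pm$, we find

$$\chi_+(\mathcal B\Psi^U)=\chi_+(\mathcal B\Psi)+\frac{Ku_+'-\nu M}{u_+},\qquad 
\chi_-(\mathcal B\Psi^U)=\chi_-(\mathcal B\Psi)+\frac{Ku_-'-\nu M^U}{u_-}.$$

By (3.5) the terms with $\nu$ cancel in the difference:

$$\tau^U=\tau+K\frac{d}{dK}\log\frac{u_+}{u_-}. \tag{3.6}$$

In particular, $\tau(0)$ is gauge invariant off shell. Its bosonic counterpart appears in [11,13].

Finally, the coefficient of $\gamma^2B$ in (3.3) gives

$$u_-(x)\,r^U(x,y)=r(x,y)\,u_+(y)-\lambda(x,y). \tag{3.7}$$

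One simplification will be useful. Setting all derivatives of $c$ and $\gamma$ to zero is compatible with $Q$ and makes $K$ central. In this quotient

$$U=u_-Bc+u_+cB,\qquad \Psi=a\,c+r(K,K)\gamma^2B. \tag{3.8}$$

## 4 The Gauge Condition

Our gauge consists of three linear conditions:

$$h\Psi=0,\qquad \tau(K)=\tau(0)\,\Omega,\qquad r(x,y)=r\!\left(\tfrac{x+y}2,\tfrac{x+y}2\right). \tag{4.1}$$

The last one places the $\gamma^2B$ insertion at the center of its wedge.

For a Fock state, $\pi\Psi=\sum_jt_j|\partial^jc\rangle$. Thus $\tau=t_0\Omega$ and $r=0$, and only the first condition matters. It selects a complement to the $Q$-exact states at each weight, so it is a complete linearized gauge. It allows both tachyon fields, $|c\rangle$ and $|\gamma\rangle$.

The gauge symmetry is reducible. As in [6], uniqueness must refer to parameters transverse to the $Q$-closed ones. We use the group

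$$\mathcal G=\{U\ \text{invertible}:\ hU=0,\quad u_+u_-=1,\quad u_\pm\to1\ \text{as}\ K\to+\infty\},$$

where $u_\pm=\chi_\pm(\pi U)$. The first two requirements only discard $Q$-closed parameters, namely $Q$-exact terms with Fock letters and functions of $K$. The third excludes parameters such as the identity-like $cB$.

We call $\Psi$ *regular* if

$$\tau=\int\Omega^\ell\,d\mu_0+K\int\Omega^\ell\, d\mu_1,\qquad \int|\log\ell|\,|d\mu_0|+\int\ell^{-1}|d\mu_1|<\infty, \tag{4.2}$$

where both measures have an exponential moment. This restricts only one function of $\pi\Psi$.

By (3.8), $\chi_\pm$ of a word with $j$ letters $K$ is a multiple of $K^j\Omega^\ell$. So (4.2) holds whenever the words of $\pi\Psi$ contain at most one letter $K$ and have total width bounded away from zero. In particular, all Fock states and all their star products of ghost number one are regular.

## 5 The Orbits

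### 5.1 Orbits at Level (2,6)

We first sharpen the truncated result itself. In the notation of [7], with their constant $4/(3\sqrt3)$ written as $\gamma_0$, the published structure constants give

$$\frac{dv_2}{d\lambda}=2-\tfrac56\gamma_0^3\,Z,\qquad \frac{dv_3}{d\lambda}=2-\tfrac53\gamma_0^3\,Z,\qquad Z=2v_1+v_5+v_7-2v_8 .$$

Hence $d(2v_2-v_3)/d\lambda=2$, and the gauge $v_3=2v_2$ meets every orbit exactly once. The gauge function of [7] oscillates with growing amplitude, so a generic orbit meets their surface infinitely often.

From now on there is no truncation.

### 5.2 An Orbit That Misses Schnabl Gauge

Not every linear gauge is reachable in $\mathcal A$. Schnabl's condition reads

$$\mathcal B\Psi+\tfrac12(B\Psi-\Psi B)=0 .$$

Apply $\pi$, then $\chi_+-\chi_-$, and set $K=0$. This retains only terms of degree zero, where $K$ has degree one and $B$ has degree zero.

A word with a Fock letter $|w\rangle$ could contribute only if $b_0w$ had degree zero, that is, if $w$ had degree one. Such a $w$ is one of the $e_i\in F$, since each $Qe_i$ has degree at least $\frac32$. It cannot contain $\partial c$, which already has degree one, so $b_0w=0$. Schnabl gauge therefore implies

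$$\tau(0)=M(0).$$

Now take the regular field

$$\Psi=2\,\Omega^{1/2}c\,\Omega^{1/2}-\Omega\, c\,\Omega .$$

It has $\tau(0)=0$ and $M(0)=1$. By (3.5) and (3.6), its whole orbit has $\tau(0)=0$ and $M(0)\neq0$. This orbit never meets Schnabl gauge.

### 5.3 Orbits and the New Gauge

Let $\Psi$ be regular. We reach (4.1) in two steps.

*First step.* Write $X=h\Psi=\sum_{j\ge1}X_j$ and define

$$U_0=1,\qquad U_n=-\frac1n\sum_{j=1}^nX_jU_{n-j},\qquad U_{\rm I}=\sum_nU_n. \tag{5.1}$$

Since $hX=0$, induction gives $hU_{\rm I}=0$. Also $NU_{\rm I}=-XU_{\rm I}$, so (3.1) gives $h\Psi^{U_{\rm I}}=0$. The part $\pi\Psi$ is unchanged.

Suppose that $\Psi$ is finite, so that $X_j=0$ for $j>p$. The norm is submultiplicative, so $\|U_n\|$ is at most the coefficient of $z^n$ in

$$\exp\sum_{j\le p}\|X_j\|\,z^j/j .$$

This is an entire function of order at most $p$. Hence $\|U_n\|\le Cn^{-\epsilon n}$ for any $\epsilon<1/p$, however large $\Psi$ is.

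Every factor $X_j$ contains a Fock letter, so each segment receives letters from at most two factors. Thus $U_{\rm I}$ is tame. The same argument applies to its inverse, which obeys $NU_{\rm I}^{-1}=U_{\rm I}^{-1}X$.

*Second step.* By (3.1), transformations in $\mathcal A_0$ preserve $h\Psi=0$. The measure $\mu_0-\tau(0)\delta_1$ has total mass zero. Its distribution function $m(\ell)$ therefore decays exponentially. Define

$$q(K)=\int_0^\infty\frac{\Omega^\ell}{\ell}\,\big(m(\ell)\,d\ell+d\mu_1(\ell)\big).$$

By (4.2) the kernel is a finite measure with an exponential moment and no atom at zero. Hence $e^{\pm q/2}\in\mathcal A_0$ and $q(+\infty)=0$. Differentiation gives $Kq'=\tau(0)\Omega-\tau$.

Now set

$$u_\pm=e^{\pm q/2},\qquad \bar r(x)=1-e^{q(x)}\big(1-r(x,x)\big),$$

$$\lambda(x,y)=r(x,y)\,u_+(y)-u_-(x)\,\bar r\!\left(\tfrac{x+y}2\right). \tag{5.2}$$

Then $\lambda(x,x)=u_+-u_-$, as required, and $U_{\rm II}=u_-+\lambda\,cB$ is invertible by (3.2). Equations (3.6) and (3.7) give the transformed functions $\tau(0)\Omega$ and $\bar r(\frac{x+y}2)$. So $U=U_{\rm I}U_{\rm II}\in\mathcal G$ takes $\Psi$ to the gauge (4.1).

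*Uniqueness.* Suppose that $U\in\mathcal G$ relates two fields satisfying (4.1). Equation (3.1) gives $NU=0$, so $U\in\mathcal A_0$. Equation (3.6) makes $u_+/u_-$ constant, so $u_\pm=1$. By (3.7), $\lambda$ then depends only on $x+y$. Since $\lambda(x,x)=0$, we get $U=1$.

We have proved the main result.

> **Theorem 1.** For every regular $\Psi\in\mathcal A$ there is exactly one $U\in\mathcal G$ such that $\Psi^U$ satisfies (4.1). If $\Psi$ is finite, then $U$, $U^{-1}$ and $\Psi^U$ are tame, so their overlaps with all Fock states converge absolutely. For a Fock space field of any level and any size,
> $$U=e^{-h\Psi}.$$

The last formula follows from (5.1), because in that case $X=X_1$ and $U_{\rm II}=1$.

The uniqueness argument also applies to infinitesimal parameters. So the Faddeev–Popov operator has no zero mode anywhere on the surface (4.1), and there is no Gribov horizon.

If the $e_i$ are eigenvectors of the reality conjugation, then (4.1) and $\mathcal G$ are invariant under it. By uniqueness, real fields are then mapped to real fields.

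### 5.4 Orbits of Solutions

By Theorem 1, a regular solution of $Q\Psi+\Psi^2=0$ may be assumed to satisfy (4.1). Then

$$N\Psi=hQ\Psi=-h(\Psi^2)=0,$$

so $\Psi\in\mathcal A_0$. In the quotient (3.8), the equation of motion becomes

$$M\,\big(1-r(K,K)\big)=K. \tag{5.3}$$

Applying $\mathcal B$ to the equation of motion gives $\mathcal L\Psi-Q\mathcal B\Psi+[\mathcal B\Psi,\Psi]=0$. Multiply by $B$ on both sides, and use (3.4) together with $B(\mathcal L\Psi)B=(Ka'-a)B$. The result is

$$KM'=\big(1-\tau(0)\Omega\big)M. \tag{5.4}$$

So $M$ vanishes at $K=0$ to order $1-\tau(0)$. By (5.3) this order is $0$ or $1$.

Equation (5.4) determines $M$ up to a nonzero constant. The constant can be adjusted by the transformation $1+\text{const}\cdot cB$, which preserves (4.1). Two cases remain.

*The case $\tau(0)=0$.* Here $M=K$, so $a=\tau=r=0$. Expand $\Psi$ by weight.

* The weight $-1$ term vanishes because $a=0$.
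* At weight $0$ the basis is $Kc$, $c\partial cB$, $\gamma^2B$, $\partial c$. The first three are excluded by $a=\tau=r=0$. The last is excluded because $Q\partial c\ne0=(\partial c)^2$.
* A lowest component of weight $\Delta>0$ is $Q$-closed. It therefore equals $Q\Lambda$, with $\Lambda=\mathcal B\Psi_\Delta/\Delta=u+\lambda\, cB$. Its function $r$ is $-\lambda$, so $\lambda=0$ and $Q\Lambda=0$.

Hence $\Psi=0$.

*The case $\tau(0)=1$.* Here

$$M=M_*=K\exp\int_K^\infty\frac{e^{-x}}x\,dx .$$

We use the following classical facts about the Dickman function $\varrho$ and the Buchstab function $\omega$ [19]:

$$\frac1{M_*}=\int_0^\infty\!\varrho(\alpha)\,\Omega^\alpha d\alpha,\qquad M_*=K+\Omega+\int_1^\infty\!\omega'(\alpha)\,\Omega^\alpha d\alpha,\qquad |\omega'|\le\varrho\le\frac1{\Gamma(\alpha+1)} .$$

Thus $M_*^{\pm1}\in\mathcal A_0$. Put $f=1-K/M_*$ and take the member

$$\Psi_f=(c\,M_*Bc+B\gamma^2)f$$

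of Erler's family of solutions [5,17]. It has $M=M_*$, $\tau=-M_*f'=\Omega$ and $r=f(y)$. By (5.2), its representative in our gauge is

$$\Psi_*=\Psi_f^{\,U},\qquad U=1+\left[f(y)-f\!\left(\tfrac{x+y}2\right)\right]cB. \tag{5.5}$$

Let $\Psi$ be any solution with $M=M_*$. Following [20], set $A=B/M_*$ and $U=QA+\Psi_fA+A\Psi$. The equations of motion give $QU+\Psi_fU=U\Psi$. Moreover $\chi_\pm(U)=1$, so $U$ is invertible and $\Psi$ is equivalent to $\Psi_f$.

To find the energy we use the correlator of [5], which in our signs reads

$$\langle\!\langle\Omega^{\alpha_0}Bc\,\Omega^{\alpha_1}c\,\Omega^{\alpha_2}\gamma^2\rangle\!\rangle=-\frac{(\alpha_0+\alpha_1+\alpha_2)\,\alpha_1}{2\pi^2}.$$

Only terms with one $\gamma^2$ contribute to the cubic vertex. With $a=M_*f=M_*-K$,

$$\langle\!\langle\Psi_f^3\rangle\!\rangle=3\langle\!\langle a\,Bc\,f\,c\,a\,\gamma^2\rangle\!\rangle=-\frac3{2\pi^2}\big[2aa'f'+a^2f''\big]_{K=0}=-\frac3{\pi^2}.$$

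The energy is $\frac16\langle\!\langle\Psi_f^3\rangle\!\rangle=-1/2\pi^2$. The transformation (5.5) is connected to the identity and preserves the action, since all correlators involved are polynomial in the widths and all integrals converge.

> **Theorem 2.** Every regular solution in $\mathcal A$ is gauge equivalent in $\mathcal A$ either to $0$ or to $\Psi_*$, according as $\tau(0)=0$ or $1$. The solution $\Psi_*$ satisfies (4.1), and its energy is minus the brane tension.

## 6 Summary

We have extended the global validity of a gauge from one parameter at level (2,6) to all levels of the universal sector. Every regular field is brought to the gauge (4.1) by exactly one element of $\mathcal G$. For finite fields this transformation converges with no smallness assumption. Schnabl gauge is not reachable from all such fields. The regular solutions form two orbits, and the nontrivial one gives the expected tension.

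The results concern the unrestricted theory at zero momentum. Operators outside $E$ are kept at a finite distance from other insertions. This excludes the solutions with colliding GSO− insertions in [21] and those with supercurrent line integrals in [17]. Condition (4.2) is needed only for the second condition in (4.1). We make no claim about the convergence of the $L_0$ level truncation of the potential.

## Appendix A. Convergence

Fix a test state. Consider words with $n$ Fock letters and at most $k$ letters per segment, all taken from a fixed finite set. We show that, for every $\delta>0$,

$$|\text{overlap}|\le\big(C\log(n+2)\big)^{C(n+1)}e^{\delta\ell}. \tag{A.1}$$

This is summable against $\|\Phi_n\|\le Cn^{-\epsilon n}$, which proves convergence for tame series. Below, $C$ denotes constants independent of $n$ and of the widths.

The overlap is a correlator on a cylinder of circumference $L=1+n+\ell$, with the test state at $z=0$.

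*Removing $B$.* The identity $BYB=[B,Y\}B$ turns all but one of the letters $B$ into operators $b_{-1}$ acting on insertions. The last one is replaced by $L^{-1}\oint z\,b(z)\,dz/2\pi i$ around the insertions [16]. This produces at most $C^{n+1}$ correlators of local operators with bounded coefficients.

*Removing $K$.* Each letter $K$ is a first derivative with respect to its own width. By Cauchy's estimate, at the cost of a factor $C^{n+1}$, it suffices to bound correlators whose widths are shifted by complex numbers of modulus at most $\eta$. We fix $\eta\ll1/k$.

*Wick's theorem.* The test state is a polynomial in modes acting on $c\,\partial c\,\partial^2c\,e^{-2\phi}$. Write these modes and all composite operators as integrals of free fields over nested circles of fixed radii less than $\eta$. There are at most $C(n+1)$ fields.

With $s(z)=\frac L\pi\sin\frac{\pi z}L$, the matter propagators are constant multiples of $s(z-w)^{-2}$ and $s(z-w)^{-1}$. Up to signs, the ghost propagators are

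$$\langle c(z)b(w)\rangle=\frac{s(z)^3}{s(w)^3\,s(z-w)},\qquad \langle\gamma(z)\beta(w)\rangle=\frac{s(z)^2}{s(w)^2\,s(z-w)}. \tag{A.2}$$

We have $|s(z)|\ge C^{-1}\operatorname{dist}(z,L\mathbb Z)$, and $|s(z)|\le C|L|$ at all field positions.

Every contraction involves a field of a Fock letter or of the test state. Contracted fields are therefore at least $1/C$ apart. Also, at most $C(1+t)$ fields lie within distance $t$ of any point. So for each field the sum of $|s(z-w)|^{-1}$ or $|s(z-w)|^{-2}$ over its possible partners is at most $C\log(n+2)$. The sum over pairings is bounded by the product of these bounds.

The remaining factors in (A.2) are the same for all pairings. They form a ratio of two products, each with $m\le C(n+1)$ values of $s$. The $j$-th smallest factor in the denominator is at least $j/C$. The ratio is therefore at most

$$C^m|L|^m/m!\le (C/\delta)^me^{\delta|L|}.$$

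Since $|L|\le\ell+C(n+1)$, this proves (A.1).

## Appendix B. Independence of Words

Let $\Phi$ be a tame series whose overlaps with all Fock states vanish. We show that $\Phi=0$ in $\mathcal A$.

*Circumference.* Integrate an overlap over the widths at fixed $L$. This gives a distribution $D=\sum_nD_n$, with $D_n$ supported in $L\ge n+1$.

Add to the test state $p$ operators $:\!\partial X^1\partial X^1\!:$ at $z=iY,2iY,\dots,piY$. The overlap is meromorphic in their positions for $|\operatorname{Re}z|<\frac12$. Its Laurent coefficients are Fock overlaps, so it still vanishes. As $Y\to\infty$ only the self-contractions of these operators survive, and each is a nonzero multiple of $L^{-2}$. The estimates of Appendix A are uniform in $Y$. Hence $\langle D,L^{-2p}\rangle=0$ for all $p$.

In those estimates the $n$-th term involves only $|L^{-2}|\le4/(n+1)^2$. So $\langle D,(\zeta-L^{-2})^{-1}\rangle$ is analytic off $[0,1]$, and only finitely many terms are singular near any $\zeta>0$. This function vanishes near infinity, hence identically. Its jump across the cut gives $D=0$.

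We may therefore restrict $L$ to a bounded interval, where the series is finite. We may also use test states whose coefficients depend smoothly on $L$.

*Positions.* Move $B$ to the right end, treat $K$ as a derivative of the measure, and expand the insertions in free fields. If contractions are ignored, $\Phi$ is described by graded-symmetric distributions in $L$ and in the positions $\sigma_j$ of the fields, with or without a final $B$. Call them *symbols*.

On their support, two contractible fields either belong to one insertion or are at least $\frac12$ apart. Normal ordering on the cylinder therefore only adds terms with fewer fields, obtained by integrating the symbols against smooth functions.

Suppose that some symbol is nonzero. Let $p$ be the largest number of fields in a nonzero symbol, counting $B$ as one field $b$. Test with $p$ conjugate fields near $z=0$, normal ordered on the cylinder. Only the symbols with $p$ fields contribute. Up to a nonvanishing factor, the Laurent coefficients of each propagator span all polynomials in $\xi=\cot(\pi\sigma/L)$. So the total symbol annihilates polynomials in the $\xi_j$.

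In this coordinate, $B$ is proportional to the integral of $(1+\xi^2)b(\xi)$ from $-i$ to $i$. Its Cauchy transform has branch points at $\pm i$, where the transform of a distribution on the real line is regular. Hence the symbols with and without $B$ annihilate polynomials separately. They vanish by the Weierstrass theorem, a contradiction. So all symbols are zero.

*Words.* Replace each Fock letter $w$ by its component $w_F\in F$. This change of letters is triangular in $n$. Moving $B$ to the right is also triangular and invertible. It leaves the letters $w_F$ and $b_{-1}w_F$, which by (2.3) are independent over $\mathbb C[\partial]$.

In the support of a symbol, each such letter is recognized as an isolated point that carries a matter field, an antighost, or an odd number of $\gamma$'s. Words with different $n$ thus have disjoint supports, and each symbol splits uniquely into segments and isolated points.

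At an isolated point, take the Fourier transform in the positions of its fields. Operators independent over $\mathbb C[\partial]$ become linearly independent at generic total momentum. Their compactly supported coefficient distributions therefore vanish separately. The remaining moments of these distributions are the segment coefficients that define equality in Section 2.3. Hence $\Phi=0$.
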